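\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp ionization laws for a non-autonomous point interaction in $d=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quantum particle in the plane under a point interaction whose strength is a bounded function of time. For every non-constant periodic profile and every frequency, there is at most one Floquet bound state, and all states orthogonal to it scatter. Their local decay is exactly of order $1/(t\log^2t)$, or $1/t$ at a threshold resonance. We characterize the frequencies carrying a bound state or a resonance; they can accumulate only at zero, and both kinds occur. This removes the monochromatic and no-resonance assumptions of Borrelli, Carlone and Tentarelli. It also replaces their rate $(\log t/t)^2$ for the survival probability by $t^{-2}\log^{-4}t$, which is exact outside a discrete set of frequencies. Finally, we prove complete ionization for every non-constant trigonometric polynomial, even with incommensurate frequencies.
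\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the large time behavior of the solutions of
\begin{equation}\label{eq:S}
 i\partial_t\psi=H_{\alpha(t)}\psi\qquad\text{in }L^2(\R^2),
\end{equation}
where $H_\alpha$ is the Laplacian with a point interaction of strength $\alpha\in\R$ at the origin (see Section \ref{sec:model}). Each $H_\alpha$ has exactly one bound state. Let $\varphi_0$ be the normalized bound state of $H_{\alpha(0)}$ and let $\psi$ be the solution issuing from it. The \emph{survival amplitude} is
\[
 \Theta(t):=\ip{\varphi_0}{\psi(t)}.
\]
One asks whether $\Theta(t)\to0$ as $t\to+\infty$ (\emph{complete ionization}), and at which rate.

\medskip
Borrelli, Carlone and Tentarelli \cite{BCT} obtained $\Theta(t)=O(\log t/t)$ for $\alpha(t)=\alpha_0\sin(\omega t+\eta)+\alpha_1$, provided that the eigenvalue of $H_{\alpha(0)}$ is not an integer multiple of $\omega$. They left open the excluded frequencies, the case of several harmonics, and the possible vanishing of their leading coefficients. To our knowledge, theirs is the only ionization result for this model. Here we determine the asymptotics for every bounded periodic $\alpha$, with no condition on regularity, size or frequency. We also treat two classes of non-periodic strengths.

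\medskip
In dimension one, Costin, Costin, Lebowitz and Rokhlenko \cite{CCLR} proved complete ionization at all frequencies under a genericity condition on the Fourier coefficients of $\alpha$. They also showed that ionization may fail for a profile built from the Poisson kernel. Dimension three was treated under the same condition in \cite{CDFM}. For regular periodic potentials, large time expansions can be found in \cite{CCL,GJY}. The rate $1/(t\log^2t)$ for static potentials in the plane goes back to Murata \cite{M}.

From \cite{CCLR,CDFM,BCT} we take the reduction to a Fredholm equation in $\ell^2(\Z)$ and the use of its imaginary part. The profile of Proposition \ref{pro:ex}(b) is that of \cite{CCLR}. Our main new observation is a rigidity property that replaces genericity: the highest energy present in a Floquet bound state depends only on the profile of $\alpha$, and not on the frequency.

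\subsection{The model}\label{sec:model}

Let $\G_\lambda$ be the Green function of $-\Delta+\lambda$ and let $\gamma$ be Euler's constant. We measure the strength by
\[
 a:=4\pi\alpha+2\gamma-2\log2 .
\]
The domain of the self-adjoint operator $H_\alpha$ consists of the functions $\psi=\phi+Q\G_1$ with $\phi\in H^2(\R^2)$, $Q\in\C$ and $4\pi\phi(0)=aQ$. Its action is $(H_\alpha+1)\psi=(-\Delta+1)\phi$. Its only eigenvalue is $-\kappa$, where $\kappa=e^{-a}$, with eigenfunction $\G_\kappa$ (see \cite[Ch.~I.5]{AGHH}).

Let $a\in L^\infty(\R)$ be real. A \emph{solution} of \eqref{eq:S} on $[s,\infty)$ is a function $\psi\in C([s,\infty);L^2(\R^2))$ for which there is a \emph{charge} $Q\in L^2_{loc}([s,\infty))$ such that
\begin{equation}\label{eq:sol}
 \psi(t)=e^{i(t-s)\Delta}\psi(s)+i\int_s^tQ(\tau)\,e^{i(t-\tau)\Delta}\delta\,d\tau,
 \qquad
 (i\partial_t+1)\ip{\G_1}{\psi}=\frac{aQ}{4\pi}.
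\end{equation}
The first identity is Duhamel's formula for $i\partial_t\psi=-\Delta\psi-Q\delta$. The second, understood in distributions, is \eqref{eq:S} tested against $\G_1$. Thus the solutions of \cite{BCT} are solutions in this sense. Scalar products are linear in the second entry.

\subsection{Main results}

We first need the dynamics for rough strengths and arbitrary data. For more regular strengths, see \cite{CCF,BCT}.

\begin{teo}[Global well-posedness]\label{teo:wp}
Let $a\in L^\infty(\R)$ be real. For every $s\in\R$ and $\psi_0\in L^2(\R^2)$ there is a unique solution $U(t,s)\psi_0$ equal to $\psi_0$ at time $s$. The operators $U(t,s)$ are unitary, and $U(t,s)U(s,r)=U(t,r)$ for $r\le s\le t$.
\end{teo}

We say that $\psi_0$ \emph{scatters} if $e^{-it\Delta}U(t,0)\psi_0$ converges in $L^2(\R^2)$ as $t\to+\infty$. In that case the mass of $U(t,0)\psi_0$ in any bounded set tends to zero.

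\smallskip
\noindent\textbf{Periodic assumption.} $a(t)=b(\omega t)$, where $\omega>0$ and the \emph{profile} $b$ is real, bounded, measurable, $2\pi$-periodic and not a.e.\ constant.
\smallskip

A \emph{Floquet bound state} is an eigenvector of $U(2\pi/\omega,0)$. We denote by $P_c$ the orthogonal projection onto the orthogonal complement of all such states.

\begin{teo}[Large time behavior]\label{teo:main}
Under the periodic assumption the following hold.
\begin{itemize}
\item[(i)] Up to a constant factor there is at most one Floquet bound state. Every state in the range of $P_c$ scatters.
\item[(ii)] There is a number $m\in\C$ with the following property. For every $\varepsilon>0$, as $t\to+\infty$ and in operator norm on $L^2(\R^2)$,
\begin{equation}\label{eq:main}
 e^{-\varepsilon|x|}\,U(t,0)P_c\,e^{-\varepsilon|x|}=\frac{\RR(t)+O(1/\log t)}{it\,(1-m\log t)^2},
\end{equation}
where $\RR$ is norm continuous and $2\pi/\omega$-periodic, and each $\RR(t)$ has rank exactly one.
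\end{itemize}
\end{teo}

Hence the norm of the left side of \eqref{eq:main} is comparable to $1/(t\log^2t)$ if $m\ne0$, and to $1/t$ if $m=0$. We call $\omega$ \emph{trapping} if there is a Floquet bound state, and \emph{resonant} if $m=0$.

To describe these frequencies, regard $b(\theta)$ as a function of $w=e^{i\theta}$, and let $H^2$ be the Hardy space of the unit disc. The profile is of \emph{bounded type} if $b=B_1/B_2$ a.e.\ on the circle, with $B_1,B_2\in H^2$ and $B_2\ne0$. The meromorphic function $B:=B_1/B_2$ is then determined by $b$, and so is $B(0)\in\C\cup\{\infty\}$. Let $H^2_{\log}$ be the space of all $\xi=\sum_{k\ge0}\xi_kw^k$ with $\sum_k\log^2(2+k)|\xi_k|^2<\infty$. Put $\kappa_*:=e^{-\operatorname{ess\,inf}b}$.

\begin{teo}[Exceptional frequencies]\label{teo:freq}
Under the periodic assumption the following hold.
\begin{itemize}
\item[(i)] $\omega$ is trapping if and only if $b$ is of bounded type, $B(0)\in\R$ and, with $\lambda=e^{-B(0)}$, there is $\xi\in H^2_{\log}\setminus\{0\}$ such that
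\begin{equation}\label{eq:trap}
 \sum_{k\ge0}\log(\lambda+k\omega)\,\xi_kw^k+b\,\xi=0 .
\end{equation}
\item[(ii)] $\omega$ is resonant if and only if $b$ is of bounded type, $B(0)=\infty$ and there is $\xi\in H^2_{\log}$ with $\xi_0=0$ such that
\begin{equation}\label{eq:res}
 \sum_{k\ge1}\log(k\omega)\,\xi_kw^k+b\,\xi=1 .
\end{equation}
\item[(iii)] For every $\omega_0>0$, at most $1+\kappa_*/\omega_0$ frequencies $\omega\ge\omega_0$ are trapping or resonant.
\end{itemize}
\end{teo}

A trigonometric polynomial has $B(0)=\infty$, so it ionizes completely at every frequency. A profile which is constant on an interval, such as a square wave, is not of bounded type and has no exceptional frequency at all. The genericity condition of \cite{CCLR,CDFM} amounts to saying that $b$ is not of bounded type or that $B(0)=\infty$; the link between shift invariant subspaces and bounded type comes from \cite{DSS}. Theorem \ref{teo:freq} also covers the profiles that violate this condition.

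\begin{teo}[Survival amplitude]\label{teo:surv}
Under the periodic assumption, if $\omega$ is not trapping, then
\begin{equation}\label{eq:surv}
 \Theta(t)=\frac{\Gamma(\omega t)+O(1/\log t)}{t\,(1-m\log t)^2}
\end{equation}
with $\Gamma$ continuous and $2\pi$-periodic. Moreover, for each profile there is a set of frequencies, finite or forming a sequence that tends to zero, outside which
\[
 0<\limsup_{t\to+\infty}\ t^2\log^4t\;|\Theta(t)|^2<\infty .
\]
\end{teo}

In particular, the term $\log t/t$ in \cite[Theorem 1.3]{BCT} always has coefficient zero. The next result shows that the exceptional cases do occur and that the count in Theorem \ref{teo:freq}(iii) has the right order.

\begin{pro}[Optimality]\label{pro:ex}
\leavevmode
\begin{itemize}
\item[(a)] Let $b(\theta)=c+2r\sin(\theta+\eta)$ with $r\neq0$. No frequency is trapping. The resonant frequencies are exactly $\omega_j=e^{-\nu_j}$, $j\ge1$, where $\nu_1<\nu_2<\dots$ are the eigenvalues of the Jacobi matrix with diagonal $(c+\log k)_{k\geq1}$ and off-diagonal entries $r$. They satisfy $|\log(j\omega_j)+c|\le2|r|$. Given $c$ and $\eta$, for all but countably many $r$ one has $\limsup_{t\to+\infty} t|\Theta(t)|>0$ at every $\omega_j$.
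\item[(b)] Let $b=c+rp_\rho$, where $r<0$, $0<\rho<1$ and $p_\rho(\theta)=\sum_{n\in\Z}\rho^{|n|}e^{in\theta}$. There are trapping frequencies $\omega_j$, $j\geq1$, with $j\omega_j$ bounded above and below by positive constants. At $\omega=\omega_1$ one has $\inf_{t\ge0}|\Theta(t)|\to1$ as $\rho\to0$.
\end{itemize}
\end{pro}

The frequencies in (a) tend to those excluded in \cite{BCT} as $r\to0$. By (b), there are non-constant analytic profiles, arbitrarily close to a constant, for which the survival probability stays close to one forever.

Our last result does not require periodicity. A \emph{right limit} of $a$ is a weak-$*$ limit in $L^\infty(\R)$ of translates $a(\cdot+t_k)$ with $t_k\to+\infty$. We borrow the use of right limits from spectral theory; see, e.g., \cite{BS}. Let $\C_+$ be the open upper half-plane.

\begin{teo}[Non-periodic strengths]\label{teo:np}
\leavevmode
\begin{itemize}
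\item[(i)] Let $a(t)=c+\sum_{j=1}^Nr_j\sin(\omega_jt+\eta_j)$ be non-constant, with arbitrary real parameters. Then every state scatters.
\item[(ii)] Let $a\in L^\infty(\R)$ be real, and assume that no right limit of $a$ is a quotient of two functions of the Hardy space $H^2(\C_+)$. Then $U(t,0)\to0$ weakly as $t\to+\infty$.
\end{itemize}
In both cases $\Theta(t)\to0$.
\end{teo}

\begin{rem}
Part (ii) applies to any step function that takes finitely many values and whose jumps have spacings in a fixed interval $[\tau_1,\tau_2]\subset(0,\infty)$. Indeed, its right limits are non-constant but are constant on some interval. We do not claim that the condition in (ii) is necessary, and we obtain no rate in Theorem \ref{teo:np}.
\end{rem}

\subsection{Organization of the paper}
\begin{itemize}
\item[(i)] Section \ref{sec:wp} proves Theorem \ref{teo:wp}.
\item[(ii)] Section \ref{sec:lap} studies the Laplace transform of the charge under the periodic assumption.
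\item[(iii)] Section \ref{sec:ion} proves Theorems \ref{teo:main}, \ref{teo:freq} and \ref{teo:surv}.
\item[(iv)] Section \ref{sec:np} proves Theorem \ref{teo:np}, using only Section \ref{sec:wp}.
\item[(v)] Appendix \ref{sec:ex} proves Proposition \ref{pro:ex}.
\end{itemize}

\section{Global well-posedness: proof of Theorem \ref{teo:wp}}\label{sec:wp}

By \eqref{eq:sol}, the component of $\psi$ orthogonal to the radial functions evolves freely. We identify the radial functions unitarily with $\h:=L^2((0,\infty),dE)$ through $f(E)=\sqrt\pi\,\widetilde\psi(\sqrt E,0)$, where $\widetilde\psi$ is the unitary Fourier transform. Then $\G_\kappa$ becomes $\chi_\kappa/(2\sqrt\pi)$, with $\chi_\kappa(E):=(E+\kappa)^{-1}$. Set $q:=Q/(2\sqrt\pi)$ and $s=0$. Writing $f$ for the datum and $f_t$ for the solution, \eqref{eq:sol} becomes
\begin{gather}
 f_t=e^{-iEt}\Big(f+i\int_0^te^{iE\tau}q(\tau)\,d\tau\Big),\label{eq:duh}\\
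 (i\partial_t+1)\ip{\chi_1}{f_t}=a(t)q(t).\label{eq:bc}
\end{gather}
Let $g_f(t):=\int_0^\infty e^{-iEt}f(E)\,dE=(i\partial_t+1)\ip{\chi_1}{e^{-iEt}f}$. For any interval $I$, Plancherel's theorem gives
\begin{equation}\label{eq:pl}
 \|g_f\|_{L^2(\R)}=\sqrt{2\pi}\,\|f\|,\qquad \Big\|\int_Ie^{iE\tau}q(\tau)\,d\tau\Big\|_\h\le\sqrt{2\pi}\,\|q\|_{L^2(I)}.
\end{equation}
So \eqref{eq:duh} defines a continuous $\h$-valued function for every $q\in L^2_{loc}$.

We write the Laplace transform as $\widehat q(z)=\int_0^\infty e^{izt}q(t)\,dt$. For $z\in\C_+$ put
\[
 \Lambda(z):=\log(-z)\quad\text{(principal branch)},\qquad Cf(z):=\int_0^\infty\frac{f(E)}{E-z}\,dE=i\,\widehat{g_f}(z).
\]
Partial fractions give
\begin{equation}\label{eq:Cchi}
 C\chi_\kappa(z)=\frac{\log\kappa-\Lambda(z)}{\kappa+z}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:wp}]
\emph{Step (i): existence.} Fix $\sigma$ with $\log\sigma>\|a\|_\infty$, and let $X_\sigma:=e^{\sigma t}L^2(0,\infty)$. For $q\in X_\sigma$, the Laplace transform of \eqref{eq:duh} is $(\widehat q-if)/(E-z)$. By \eqref{eq:Cchi}, the left side of \eqref{eq:bc} then has transform $\widehat{g_f}-\Lambda\widehat q$. Hence \eqref{eq:bc} is equivalent to the \emph{charge equation}
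\begin{equation}\label{eq:charge}
 \Lambda(z)\widehat q(z)+\widehat{aq}(z)=-iCf(z).
\end{equation}
We have $|\Lambda|\ge\log\sigma$ for $\im z\ge\sigma$. By the Paley--Wiener theorem, the multiplier $1/\Lambda$ defines a causal operator $V$ on $X_\sigma$ of norm at most $1/\log\sigma$. Equation \eqref{eq:charge} reads $(1+Va)q=Vg_f$. The Neumann series solves it, with $\|q\|_{X_\sigma}\le C\|f\|$.

\emph{Step (ii): uniqueness.} Let $q$ be the charge of a solution with $f=0$, and let $q_T:=q\mathbf 1_{[0,T]}$. The function obtained from $q_T$ through \eqref{eq:duh} evolves freely after time $T$. By \eqref{eq:pl}, it satisfies \eqref{eq:bc} with right side $aq_T+e$, where $e\in L^2$ is supported in $[T,\infty)$. So $q_T=-(1+Va)^{-1}Ve$, which vanishes on $[0,T]$ by causality. Solutions can be restricted to later initial times, so the composition law follows.

\emph{Step (iii): unitarity.} If $a$ is constant, $e^{-itH_\alpha}\psi_0$ is a solution for $\psi_0$ in the domain of $H_\alpha$. Hence $U(t,0)=e^{-itH_\alpha}$, and $U$ is unitary whenever $a$ is a step function. In general, take step functions $a_k\to a$ a.e.\ with $\|a_k\|_\infty\le\|a\|_\infty$. Then $(1+Va_k)^{-1}\to(1+Va)^{-1}$ strongly, so $U_k(t,0)\to U(t,0)$ strongly by \eqref{eq:pl}. The adjoint $U_k(t,0)^*$ is the complex conjugate of the propagator of $a_k(t-\cdot)$ on $[0,t]$, so it converges strongly as well. Therefore $U(t,0)$ is unitary.
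\end{proof}

Applying Step (i) at any initial time, we get
\begin{equation}\label{eq:uloc}
 \sup_{t\ge0}\|q\|_{L^2(t,t+1)}\le C\|f\|.
\end{equation}
Thus $\widehat q$ is holomorphic on all of $\C_+$, and \eqref{eq:charge} holds there. Note also that, by \eqref{eq:duh}, the datum $f$ scatters if and only if $\int_0^te^{iE\tau}q\,d\tau$ converges in $\h$. By \eqref{eq:pl}, this holds when $q\in L^2(0,\infty)$.

\section{The Laplace transform of the charge}\label{sec:lap}

In this section and the next, the periodic assumption is in force. We identify $\ell^2=\ell^2(\Z)$ with $L^2$ of the circle through the basis $e_n=e^{-in\theta}=w^{-n}$, and $b$ with a multiplication operator. Coordinates refer to this basis, except that $\xi_k$ always denotes a Taylor coefficient.

\subsection{The upper half-plane}

For $z\in\C_+$ set
\[
 \bq(z):=(\widehat q(z+n\omega))_{n},\qquad \bc_f(z):=(Cf(z+n\omega))_n .
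\]
The first vector is the $L^2$ function $\theta\mapsto\frac{2\pi}{\omega}\sum_{j\in\Z}(e^{iz\cdot}q)\big(\frac{\theta+2\pi j}{\omega}\big)$, with $q$ extended by zero to $t<0$. The second arises in the same way from $ig_f\mathbf 1_{t>0}$. Multiplying $q$ by $a$ multiplies this periodization by $b$. So \eqref{eq:charge} becomes
\begin{equation}\label{eq:M}
 M(z)\bq(z)=-i\bc_f(z),\qquad M(z):=\diag\big(\Lambda(z+n\omega)\big)+b .
\end{equation}
The domain of $M(z)$ is $\D:=\{u:(\log(2+|n|)u_n)_n\in\ell^2\}$, which is compactly embedded in $\ell^2$. The operator $M(z)-\diag(\log(2+|n|))$ is bounded on $\ell^2$. Hence $M(z):\D\to\ell^2$ is Fredholm of index zero. It is invertible for $z\in\C_+$, because $\im\Lambda<0$ there and $b$ is real.

\subsection{Extension to the real axis}

From now on $\log z$ is defined with $-\pi/2<\arg z<3\pi/2$, and $\Lambda$ is continued as $\Lambda(z)=\log z-i\pi$. Then $M$ is holomorphic off the vertical half-lines below the points $n\omega$. Let $P_0$ be the projection onto $e_0$. The family
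\[
 M_0(z):=M(z)-\log z\;P_0
\]
is holomorphic near $z=0$, and the value of $\Lambda$ at the index $n=0$ is replaced in it by $-i\pi$. For $x\in(-\omega,\omega)$ let $N$ stand for $M$ if $x\ne0$, and for $M_0$ if $x=0$. Then
\begin{equation}\label{eq:im}
 \im\ip{u}{N(x)u}=-\pi\sum_{x+n\omega\ge0}|u_n|^2,\qquad u\in\D.
\end{equation}

\begin{pro}[Rigidity]\label{pro:rig}
The operator $N(x)$ has a non-trivial kernel if and only if the condition in Theorem \ref{teo:freq}(i) holds and $x\equiv-\lambda\pmod\omega$. In that case the kernel is spanned by one vector $u$, which we normalize by $\sum_n|u_n|^2/|x+n\omega|=1$. Near $x$,
\begin{equation}\label{eq:pole}
 N(z)^{-1}=-\frac{u\,\ip{u}{\cdot}}{z-x}+\text{holomorphic}.
\end{equation}
Moreover, $\Phi_t:=\sum_nu_n\,e^{-i(x+n\omega)t}(E-x-n\omega)^{-1}$ is a solution of norm one, and $\Phi_0$ is a Floquet bound state. In the last two sums only the indices with $x+n\omega<0$ occur.
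\end{pro}

\begin{proof}
Let $N(x)u=0$ with $u\ne0$. By \eqref{eq:im}, $u_n=0$ whenever $x+n\omega\ge0$. Let $n_0$ be the largest index with $u_{n_0}\ne0$. Put $\lambda:=-x-n_0\omega>0$ and $\xi:=w^{n_0}u$. Then $\xi\in H^2_{\log}$, $\xi_0\neq0$, and \eqref{eq:trap} holds. Therefore $b$ is of bounded type, with
\[
 B(w)=-\frac{\sum_{k\geq0}\log(\lambda+k\omega)\xi_kw^k}{\sum_{k\geq0}\xi_kw^k},\qquad B(0)=-\log\lambda .
\]
So $\lambda$ is determined by $b$ alone, and $n_0$ is the same for all non-zero vectors of the kernel. It follows that the kernel is one dimensional. Conversely, if \eqref{eq:trap} holds and $x+n_0\omega=-\lambda$, then $w^{-n_0}\xi$ lies in the kernel.

The operators $N(x)$ and $N(x)^*$ differ only in diagonal entries at which $u$ vanishes. Hence $N(x)^*u=0$, and the range of $N(x)$ is $u^\perp$. Also $\ip{u}{N'(x)u}=\sum|u_n|^2/(x+n\omega)=-1$. Decompose $\D$ and $\ell^2$ along $u$ and $u^\perp$. The block of $N(z)$ on $u^\perp$ is invertible near $x$, and its Schur complement has a simple zero at $x$. This gives \eqref{eq:pole}.

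Since $\|\chi_\kappa\|=\kappa^{-1/2}$ and $\sum_{k\ge2}1/(k\log^2k)<\infty$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:abs}
 \sum_{k\ge0}|\xi_k|\,\|\chi_{\lambda+k\omega}\|\le C\|\xi\|_{H^2_{\log}} .
\end{equation}
So the series for $\Phi_t$ converges uniformly in $t$. Term by term, it satisfies \eqref{eq:duh} with $q(t)=\sum u_ne^{-i(x+n\omega)t}$. By \eqref{eq:Cchi}, condition \eqref{eq:bc} is the equation $N(x)u=0$. Finally, $\|\Phi_t\|^2$ is constant, its mean over a period is $1$, and $\Phi_{2\pi/\omega}=e^{-2\pi ix/\omega}\Phi_0$.
\end{proof}

When there is no such kernel we set $\Phi_t:=0$.

\subsection{The threshold}

The residue in \eqref{eq:pole}, if present at $x=0$, has $u_0=0$. Hence in all cases the vector, the functional and the scalar
\[
 v(z):=M_0(z)^{-1}e_0,\qquad c\mapsto\big(M_0(z)^{-1}c\big)_0,\qquad m(z):=v(z)_0
\]
are holomorphic at $z=0$. We write $v:=v(0)$ and define the constant of Theorem \ref{teo:main} as $m:=m(0)$.

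\begin{pro}\label{pro:res}
One has $m=0$ if and only if the condition in Theorem \ref{teo:freq}(ii) holds. In that case $v=\xi$.
\end{pro}

\begin{proof}
From $M_0(0)v=e_0$ and \eqref{eq:im} we get $\im m=\pi\sum_{n\ge0}|v_n|^2$. If $m=0$, then $\xi:=v$ belongs to $H^2_{\log}$, is non-zero, vanishes at $w=0$ and solves \eqref{eq:res}. Thus $b$ is a quotient of $H^2$ functions whose numerator equals $1$ at the origin and whose denominator vanishes there. So $B(0)=\infty$. Conversely, if the condition holds, then $M_0(0)$ is invertible by Proposition \ref{pro:rig}, and $M_0(0)\xi=e_0$. So $v=\xi$ and $m=0$.
\end{proof}

\subsection{The forcing term}

Fix $\varepsilon>0$. Let $\mathcal A\subset\h$ be the dense subspace corresponding to the functions $\psi=e^{-\varepsilon|x|}\phi$ with $\phi\in L^2(\R^2)$ radial. Set $\|f\|_{\mathcal A}:=\|\phi\|$. Note that $\chi_\kappa\in\mathcal A$ for $\kappa>\varepsilon^2$.

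\begin{lem}\label{lem:A}
Every $f\in\mathcal A$ extends holomorphically to the points at distance at most $\varepsilon^2/4$ from $[0,\infty)$. The function $f^\#(E):=\sup_{|z-E|\le\varepsilon^2/4}|f(z)|$ satisfies $\|f^\#\|_\h\le C\|f\|_{\mathcal A}$. The $\ell^2$-valued function $\bc_f$ continues holomorphically to $\im z>-\varepsilon^2/8$, off the half-lines below the points $n\omega$, and
\[
 \bc^0_f(z):=\bc_f(z)+f(z)\log z\;e_0
\]
is holomorphic near $0$. Both vectors are locally bounded by $C\|f\|_{\mathcal A}$.
\end{lem}

\begin{proof}
The transform $\widetilde\psi$ is holomorphic in the tube $\{k+i\zeta:k,\zeta\in\R^2,\ |\zeta|<\varepsilon\}$, and $\|\widetilde\psi(\cdot+i\zeta)\|_{L^2}\le\|\phi\|$. Let $\psi^\#(k)$ be the supremum of $|\widetilde\psi|$ over the ball of $\C^2$ with center $k\in\R^2$ and radius $\varepsilon/2$. This function is radial, and $\|\psi^\#\|_{L^2(\R^2)}\le C\|\phi\|$ by the mean value inequality. As $\widetilde\psi$ is even, $f(z)=\sqrt\pi\,\widetilde\psi(\sqrt z,0)$ is holomorphic for $|\im\sqrt z|<\varepsilon$. If $|z-E|\le\varepsilon^2/4$, one square root of $z$ lies within $\varepsilon/2$ of $\sqrt E$. So $f^\#(E)\le\sqrt\pi\,\psi^\#(\sqrt E,0)$, which proves the first two claims.

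Below the real axis, the continuation of $Cf$ is the Cauchy integral itself for $\re z<0$. For $\re z>0$ it is that integral plus $2\pi if(z)$. The Cauchy integral has $L^2$ norm at most $2\pi\|f\|$ on every horizontal line. So the continuation is square integrable for the area measure on horizontal strips of finite height in $\im z>-\varepsilon^2/8$. The mean value inequality on disjoint discs centered at the points $z+n\omega$ gives the $\ell^2$ bounds. Finally, for $d=\varepsilon^2/8$ and small $z$,
\[
 Cf(z)+f(z)\Lambda(z)=\int_0^d\frac{f(E)-f(z)}{E-z}\,dE+f(z)\log(d-z)+\int_d^\infty\frac{f(E)}{E-z}\,dE,
\]
and the right side is holomorphic near $0$.
\end{proof}

Now put
\[
 Y(z):=f(z)+\big(M_0(z)^{-1}\bc_f^0(z)\big)_0,
\]
which is holomorphic near $0$. For small $z\ne0$ with $-\pi/2\le\arg z\le3\pi/2$ we have $1+m(z)\log z\ne0$. Indeed, this quantity tends to $1$ if $m=0$ and to $\infty$ otherwise. Hence the rank one perturbation $M(z)$ of $M_0(z)$ is invertible for such $z$, and
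\begin{equation}\label{eq:rank}
 M(z)^{-1}\bc_f(z)=M_0(z)^{-1}\bc^0_f(z)-\frac{\log z}{1+m(z)\log z}\,Y(z)\,v(z).
\end{equation}
To check this, apply $M_0+\log z\,P_0$ to the right side. The result is $\bc_f^0+\log z\,(Y-f)e_0-\log z\,Ye_0=\bc_f$.

\section{Complete ionization: proofs of Theorems \ref{teo:main}--\ref{teo:surv}}\label{sec:ion}

Fix $x_0\in(-\omega,0)$ such that $M(x_0)$ is invertible. This is possible by Proposition \ref{pro:rig}. If $\Phi\neq0$, let $x\in(x_0,x_0+\omega)$ be the point given by that proposition. For $f,h\in\mathcal A$ and $h^*(z):=\overline{h(\bar z)}$ we then have
\begin{equation}\label{eq:overlap}
 \ip{\Phi_0}{f}=\sum_n\bar u_n\,Cf(x+n\omega),\qquad \ip{h}{\Phi_t}=\sum_nu_ne^{-i(x+n\omega)t}\,Ch^*(x+n\omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:main}]
\emph{Step (i): scattering.} Let $f\in\mathcal A$ be orthogonal to $\Phi_0$. By \eqref{eq:pole} and \eqref{eq:overlap}, the possible pole does not contribute to $\bq=-iM^{-1}\bc_f$. By \eqref{eq:rank}, $\|\bq(z)\|\le C(1+|\log|z||)$ for $x_0\le\re z\le x_0+\omega$ and $0<\im z\le1$. Hence
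\[
 2\pi\int_0^\infty e^{-2\sigma t}|q(t)|^2dt=\int_{x_0}^{x_0+\omega}\|\bq(y+i\sigma)\|^2dy
\]
stays bounded as $\sigma\to0$. So $q\in L^2(0,\infty)$ and $f$ scatters.

Such data are dense in $\Phi_0^\perp$, and the states that scatter form a closed subspace. Therefore every state orthogonal to $\Phi_0$ scatters. A Floquet bound state does not scatter, so all such states are multiples of $\Phi_0$. This proves part (i), with $P_c=1-\Phi_0\ip{\Phi_0}{\cdot}$.

\emph{Step (ii): an exact formula.} Let $f,h\in\mathcal A$ have norm at most one in $\mathcal A$. All the estimates below are uniform in $f$ and $h$. By \eqref{eq:duh},
\[
 \ip{h}{f_t}=\int_0^\infty e^{-iEt}h^*f\,dE+Z(t),\qquad Z(t):=i\int_0^tg_{h^*}(t-\tau)q(\tau)\,d\tau .
\]
The transform $\widehat Z=Ch^*\cdot\widehat q$ is integrable on $\R+i$, being a product of two $L^2$ functions. We invert it and cut the line into segments of length $\omega$:
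\begin{equation}\label{eq:Z}
 Z(t)=\frac1{2\pi i}\int_{x_0+i}^{x_0+\omega+i}e^{-izt}S(z,t)\,dz,\qquad S:=\br\cdot M^{-1}\bc_f .
\end{equation}
Here the dot is the bilinear pairing, and $\br(z,t)_n:=e^{-in\omega t}\bc_{h^*}(z)_n$. The integrand is $\omega$-periodic in $z$.

Define $\br^0$ in the same way from $\bc^0_{h^*}$, and let $X(z,t):=h^*(z)+\br^0(z,t)\cdot v(z)$. Then $X$ is holomorphic near $z=0$, uniformly in $t$. Pairing \eqref{eq:rank} with $\br=\br^0-h^*\log z\,e_0$ gives, near $0$,
\begin{equation}\label{eq:Ssplit}
 S=\br^0\cdot M_0^{-1}\bc_f^0+h^*f\log z-\frac{\log z}{1+m(z)\log z}\,XY .
\end{equation}

By Proposition \ref{pro:rig}, formula \eqref{eq:rank} and compactness, there is a small $\delta>0$ with the following property. In the rectangle $[x_0,x_0+\omega]+i[-\delta,1]$, the only singularities of $S$ are the cut $[-i\delta,0]$ and the possible pole at $x$. We move the contour in \eqref{eq:Z} down to $\im z=-\delta$, going around the cut.

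The vertical sides cancel by periodicity, and the horizontal parts are $O(e^{-\delta t})$. By \eqref{eq:pole} and \eqref{eq:overlap}, the pole contributes $\ip{h}{\Phi_t}\ip{\Phi_0}{f}$. If $x=0$, this comes from the first term of \eqref{eq:Ssplit}, which has no jump. The other two terms are $O(|\log|z||)$, so a small circle around $0$ contributes nothing in the limit.

At $z=-iy$, the values of $\log z$ on the right and on the left of the cut are $L_+=\log y-i\pi/2$ and $L_-=\log y+3i\pi/2$. The cut contributes $-\frac1{2\pi}\int_0^\delta e^{-yt}(S_+-S_-)\,dy$. For the second term of \eqref{eq:Ssplit} this equals $i\int_0^\delta e^{-yt}(h^*f)(-iy)\,dy$. On the other hand, Lemma \ref{lem:A} lets us shift the contour in the free term:
\[
 \int_0^\infty e^{-iEt}h^*f\,dE=-i\int_0^\delta e^{-yt}(h^*f)(-iy)\,dy+O(e^{-\delta t}).
\]
These two contributions cancel. Computing the jump of the third term, we obtain
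\begin{equation}\label{eq:exact}
 \ip{h}{U(t,0)P_cf}=-i\int_0^\delta\frac{e^{-yt}\,X(-iy,t)\,Y(-iy)}{\big(1+m(-iy)L_+\big)\big(1+m(-iy)L_-\big)}\,dy+O(e^{-\delta t}).
\end{equation}

\emph{Step (iii): asymptotics.} The product $XY$ in \eqref{eq:exact} equals $X(0,t)Y(0)+O(y)$. If $m=0$, the denominator is $1+O(y|\log y|)$. If $m\ne0$, it is $m^2\log^2y\,(1+O(1/|\log y|))$. For $\delta<1$ and $j=2,3$,
\[
 \int_0^\delta \frac{e^{-yt}}{|\log y|^{j}}\,dy=\frac{1+O(1/\log t)}{t\log^jt},
\]
as one sees by setting $y=s/t$ and splitting at $s=t^{\pm1/2}$. In both cases,
\begin{equation}\label{eq:asym}
 \ip{h}{U(t,0)P_cf}=\frac{X(0,t)Y(0)+O(1/\log t)}{it\,(1-m\log t)^2}.
\end{equation}
On the orthogonal complement of the radial functions the evolution is free. There we may subtract from the free kernel the term $(4\pi it)^{-1}e^{i(|x|^2+|x'|^2)/4t}$, which acts as zero. What remains is $O(|x||x'|t^{-2})$. This proves \eqref{eq:main}, with $\RR(t)$ defined by the form $X(0,t)Y(0)$. It is periodic, and it is norm continuous because $v\in\ell^2$.

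It remains to see that $\RR(t)\ne0$. By \eqref{eq:Cchi}, $\bc^0_{\chi_\kappa}(0)$ is the vector $d$ with entries
\begin{equation}\label{eq:d}
 d_0=\frac{\log\kappa+i\pi}{\kappa},\qquad d_n=\frac{\log\kappa-\Lambda(n\omega)}{\kappa+n\omega}\quad(n\ne0).
\end{equation}
The singularity at $\kappa+n\omega=0$ is removable. The vector $d\in\ell^2$ is real analytic in $\kappa>0$ and in $\omega>0$, and none of its entries vanishes. For $h=\chi_\kappa$,
\begin{equation}\label{eq:X}
 X(0,t)=\frac{1+m(\log\kappa+i\pi)}{\kappa}+\sum_{n\ne0}v_nd_ne^{-in\omega t}.
\end{equation}
As $\kappa\to0$, the modulus of the first term is at least $1/\kappa$, while the sum is $O(|\log\kappa|)$. By analyticity, for each $t$ the right side of \eqref{eq:X} is non-zero for some $\kappa>\varepsilon^2$. The same argument applies to $Y(0)$ with $f=\chi_\kappa$. Hence $\RR(t)$ has rank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:freq}]
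By Step (i) above, $\omega$ is trapping if and only if $\Phi\ne0$. So parts (i) and (ii) follow from Propositions \ref{pro:rig} and \ref{pro:res}. They also show that one profile cannot have both trapping and resonant frequencies. Let $T_b$ be the compression of $b$ to $H^2$.

Suppose first that $B(0)\in\R$. A trapping frequency is one at which \eqref{eq:trap} has a non-zero solution. This solution lies in the kernel of
\[
 A_\omega:=\diag\big(\log(\lambda+k\omega)\big)_{k\ge0}+T_b ,
\]
which is self-adjoint on $H^2$ with compact resolvent. Let $\mu_0(\omega)\le\mu_1(\omega)\le\dots$ be its eigenvalues. By the min-max principle, $\mu_j(\omega)\ge\log(\lambda+j\omega)-\log\kappa_*$. So $\mu_j(\omega)=0$ and $\omega\ge\omega_0$ force $j\le\kappa_*/\omega_0$.

It now suffices to show that each $\mu_j$ has at most one zero. Assume that $\mu_j(\omega)=\mu_j(\omega')=0$ with $\omega<\omega'$. Choose $\xi\ne0$ in the span of the first $j+1$ eigenvectors of $A_{\omega'}$ and orthogonal to the first $j$ eigenvectors of $A_\omega$. Then
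\[
 0\le\ip{\xi}{A_\omega\xi}\le\ip{\xi}{A_{\omega'}\xi}\le0 .
\]
Equality in the middle forces $\xi$ to be constant. Equality on the right forces $A_{\omega'}\xi=0$. So $T_b1$ is constant. As $b$ is real, $b$ is constant, a contradiction.

Suppose next that $B(0)=\infty$. If $\omega$ is resonant, then by \eqref{eq:res} the number $-\log\omega$ is an eigenvalue of
\begin{equation}\label{eq:J}
 J:=\diag(\log k)_{k\ge1}+(\text{compression of $b$ to }wH^2).
\end{equation}
The $j$-th eigenvalue of $J$, $j\ge1$, is at least $\log j-\log\kappa_*$. So at most $\kappa_*/\omega_0$ resonant frequencies lie in $[\omega_0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:surv}]
The state $\varphi_0$ corresponds to $\sqrt\kappa\,\chi_\kappa$ with $\kappa=e^{-b(0)}$. Choose $\varepsilon^2<\kappa$ and apply \eqref{eq:asym} with $f=h=\chi_\kappa$. This gives \eqref{eq:surv}, with $\Gamma(\omega t)=-i\kappa X(0,t)Y(0)$.

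The function \eqref{eq:X} is not constant. Otherwise $v=me_0$, and then $M_0(0)v=e_0$ would force $b$ to be constant. In view of Theorem \ref{teo:freq}(iii), it remains to locate the zeros of
\begin{equation}\label{eq:Y}
 Y(0)=\kappa^{-1}+\big(M_0(0)^{-1}d\big)_0
\end{equation}
as a function of $\omega$. The operator $M_0(0)$ is a holomorphic Fredholm family in $\omega$ near $(0,\infty)$, invertible at non-trapping frequencies. By the analytic Fredholm theorem, \eqref{eq:Y} is meromorphic near $(0,\infty)$. So it suffices to show that it does not vanish for large $\omega$.

Let $b_0$ be the mean of $b$, let $b':=b-b_0\ne0$, and let $d':=d-d_0e_0$. The compression of $M_0(0)$ to $e_0^\perp$ is $\log\omega+M_1$, where $M_1$ is independent of $\omega$ and $\re M_1\ge-\|b\|_\infty$. For large $\omega$ its inverse $R_\omega$ satisfies $\|R_\omega\|\le(\log\omega-\|b\|_\infty)^{-1}$. Since $\log\omega\,R_\omega=1-R_\omega M_1$ on the domain of $M_1$, we get $\log\omega\,R_\omega\to1$ strongly. Eliminating the components with $n\neq0$ gives
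\[
 \frac1m=b_0-i\pi-\ip{b'}{R_\omega b'},\qquad \big(M_0(0)^{-1}d\big)_0=m\big(d_0-\ip{b'}{R_\omega d'}\big).
\]
By \eqref{eq:d}, $\|d'\|=O(\log\omega/\omega)$. Therefore
\[
 \frac{\kappa\,Y(0)}{m}=b_0-b(0)-\frac{\|b'\|^2+o(1)}{\log\omega},
\]
which is non-zero for large $\omega$, whether or not $b_0=b(0)$.
\end{proof}

\section{Non-periodic strengths: proof of Theorem \ref{teo:np}}\label{sec:np}

We may again restrict to radial data. Set $q_\sigma(x):=\widehat q(x+i\sigma)$ for $0<\sigma<1$. By \eqref{eq:duh} and unitarity, $\|\int_0^te^{iE\tau}q\,d\tau\|_\h\le2\|f\|$ for all $t$. The average of this integral against $\sigma e^{-\sigma t}dt$ is $q_\sigma(E)$. Hence, for any real $a\in L^\infty(\R)$,
\begin{equation}\label{eq:apriori}
 \|q_\sigma\|_{L^2(0,\infty)}\le2\|f\|,\qquad \|Cf(\cdot+i\sigma)\|_{L^2(\R)}\le2\pi\|f\|.
\end{equation}

\begin{proof}[Proof of part (i)]
Write $a(t)=\sum_{\nu\in F}a_\nu e^{-i\nu t}$, with $F\subset\R$ finite and $a_\nu\neq0$. Equation \eqref{eq:charge} reads
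\begin{equation}\label{eq:qp}
 \Lambda(x+i\sigma)q_\sigma(x)+\sum_{\nu\in F}a_\nu q_\sigma(x-\nu)=-iCf(x+i\sigma).
\end{equation}
Since $a$ is real and non-constant, $\bar\nu:=\max F$ is positive. Let $\tau_0>0$ be the distance from $\bar\nu$ to the next largest element of $F\cup\{0\}$. All bounds below are uniform in $\sigma$.

\emph{Step (i): bounded intervals.} Evaluate \eqref{eq:qp} at $x+\bar\nu$ and solve for the term with $\nu=\bar\nu$. This expresses $q_\sigma(x)$ through $Cf$ and through values of $q_\sigma$ at points not smaller than $x+\tau_0$. The only non-constant coefficient is $\Lambda(x+\bar\nu+i\sigma)$, which is locally bounded for $x\ge-\bar\nu/2$. Starting from \eqref{eq:apriori} and moving left in steps of length $\tau_0$, we find that $q_\sigma$ is bounded in $L^2(-\bar\nu/2,\infty)$. Further to the left, the coefficient is bounded in $L^s_{loc}$ for every $s<\infty$. By H\"older's inequality, the same induction shows that $q_\sigma$ is bounded in $L^p(-R,0)$ for all $p<2$ and $R>0$.

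\emph{Step (ii): large negative $x$.} Let $\|\cdot\|_*$ be the norm of $L^{3/2}(\R)+L^2(\R)$. It is translation invariant and monotone in the modulus, and $\|q_\sigma\|_*<\infty$ by \eqref{eq:uloc}. Choose $R$ with $\log R\ge2\sum|a_\nu|$. Dividing \eqref{eq:qp} by $\Lambda$ for $x<-R$ gives
\[
 \|q_\sigma\mathbf 1_{x<-R}\|_*\le C+\tfrac12\|q_\sigma\|_* .
\]
Together with Step (i), this shows that $\|q_\sigma\|_*$ is bounded.

\emph{Step (iii): conclusion.} By the two previous steps, $q_\sigma$ is the sum of a function bounded in $L^2(\R)$ and a function bounded in $L^{3/2}$ and supported in $(-\infty,-\bar\nu/2]$. Taking weak limits as $\sigma\to0$, we get $q=q'+q''$, where $q'\in L^2$ and
\[
 q''(t)=\int_{-\infty}^{-\bar\nu/2}e^{-ixt}\phi(x)\,dx,\qquad \phi\in L^{3/2},
\]
in the sense of the Hausdorff--Young inequality. The contribution of $q'$ to $\int_0^te^{iE\tau}q\,d\tau$ converges in $\h$ by \eqref{eq:pl}. That of $q''$ equals
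\[
 -ie^{iEt}\int e^{-ixt}\frac{\phi(x)}{E-x}\,dx+i\int\frac{\phi(x)}{E-x}\,dx .
\]
Now $\|(E-x)^{-1}\|_\h=|x|^{-1/2}$ belongs to $L^3(-\infty,-\bar\nu/2)$. So both integrals converge absolutely in $\h$, and the first tends to zero by the Riemann--Lebesgue lemma. Hence $f$ scatters.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $t_k\to+\infty$. It suffices to show that $f_{t_k}$ tends weakly to zero along a subsequence. The operator $V$ of Section \ref{sec:wp} is compact on $L^2(0,T)$, because its multiplier tends to zero at infinity. The charge equation, started at any time $s$, gives $q(s+\cdot)=V(g_{f_s}-(aq)(s+\cdot))$. So by \eqref{eq:pl} and \eqref{eq:uloc} we may assume that
\[
 q(\cdot+t_k)\to q_\infty\ \text{ in }L^2_{loc}(\R),\qquad a(\cdot+t_k)\overset{*}{\rightharpoonup}a_\infty,\qquad f_{t_k}\rightharpoonup f_\infty .
\]

By \eqref{eq:apriori} and \eqref{eq:charge}, the boundary values of $\widehat q$ and $\widehat{aq}$, as distributions, lie in $L^2_{loc}(0,\infty)$. Hence, for $\phi\in C_c^\infty(0,\infty)$, the functions $\phi(i\partial_t)q$ and $\phi(i\partial_t)(aq)$ vanish at infinity. Using \eqref{eq:uloc} to pass to the limit, we get
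\[
 \phi(i\partial_t)q_\infty=\phi(i\partial_t)(a_\infty q_\infty)=0 .
\]
Thus $q_\infty$ and $a_\infty q_\infty$ contain only waves $e^{-ixt}$ with $x\le0$. The same is true of $q_\infty/(t+i)$ and $a_\infty q_\infty/(t+i)$, which lie in $L^2(\R)$ by \eqref{eq:uloc}. By the Paley--Wiener theorem they belong to $H^2(\C_+)$. If $q_\infty\ne0$, their quotient is $a_\infty$, against the hypothesis. So $q_\infty=0$.

Then \eqref{eq:duh} gives $f_{t_k+t}\rightharpoonup e^{-iEt}f_\infty$ for every $t\in\R$. Passing to the limit in \eqref{eq:bc} gives $g_{f_\infty}=0$. By \eqref{eq:pl}, $f_\infty=0$.
\end{proof}

\appendix
\section{Two examples: proof of Proposition \ref{pro:ex}}\label{sec:ex}

\begin{proof}[Proof of (a)]
Here $b=c+\beta w+\bar\beta w^{-1}$ with $\beta=-ire^{i\eta}$. So $B(0)=\infty$, and no frequency is trapping. The operator $J$ of \eqref{eq:J} is unitarily equivalent to the Jacobi matrix in the statement. Its eigenvalues $\nu_j$ are simple, and its eigenvectors have $\xi_1\ne0$. By the min-max principle, $|\nu_j-c-\log j|\le2|r|$. Let $\xi$ be a unit eigenvector for $\nu_j$ and let $\omega=e^{-\nu_j}$. The left side of \eqref{eq:res} is then the constant $\bar\beta\xi_1$. So $\omega$ is resonant, with $v=\xi/(\bar\beta\xi_1)$. We saw in Section \ref{sec:ion} that there are no other resonant frequencies.

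Since $v_n=0$ for $n\ge0$, we also have $M_0(0)^*v=e_0$. So \eqref{eq:Y} becomes $Y(0)=\kappa^{-1}+\ip{v}{d}$. At $\omega=\omega_j$ this is a real analytic function of $r\ne0$, by analytic perturbation theory for simple eigenvalues. As $r\to0$, the vector $\xi$ tends to $w^j$ up to a phase, and $d$ tends to a vector with non-zero entries. Therefore $|\ip{v}{d}|\ge|\ip{\xi}{d}|/|r|\to\infty$. So for each $j$, $Y(0)$ vanishes for at most countably many $r$. For all other $r$ we have $\Gamma\not\equiv0$ and $m=0$ in \eqref{eq:surv}.
\end{proof}

\begin{proof}[Proof of (b)]
Here
\[
 B(w)=c+\frac{r(1-\rho^2)\,w}{(1-\rho w)(w-\rho)},
\]
so $B(0)=c$ and $\lambda=e^{-c}$. Thus $A_\omega=D_\omega+rT_{p_\rho}$, with $D_\omega:=\diag(\log(1+k\omega/\lambda))_{k\ge0}$. Let $A_\omega\xi=0$. The component $k=0$ of this equation is $\sum_k\rho^k\xi_k=0$. For $j\geq1$, the coefficient of $w^{-j}$ in $p_\rho\xi$ is $\rho^j\sum_k\rho^k\xi_k=0$. So every vector in the kernel of $A_\omega$ solves \eqref{eq:trap}.

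The eigenvalues $\mu_j$ are continuous in $\omega$, and
\[
 -|r|\max p_\rho\le\mu_j(\omega)-\log(1+j\omega/\lambda)\le-|r|\min p_\rho .
\]
Hence each $\mu_j$ with $j\ge1$ has a zero $\omega_j$. This frequency is trapping and satisfies
\[
 \lambda\big(e^{|r|\min p_\rho}-1\big)\le j\omega_j\le\lambda\big(e^{|r|\max p_\rho}-1\big).
\]

Now let $\rho\to0$, so that $p_\rho\to1$ uniformly. Both $\lambda+\omega_1$ and $\kappa=e^{-b(0)}$ tend to $e^{-c-r}$. A unit vector $\xi$ in the kernel of $A_{\omega_1}$ satisfies $\|(D_{\omega_1}+r)\xi\|\to0$. For $k\ne1$, the moduli of the entries of $D_{\omega_1}+r$ are bounded below by a fixed positive multiple of $\log(2+k)$. So $\xi-\xi_1w\to0$ in $H^2_{\log}$. By \eqref{eq:abs}, the distance from $\Phi_t$ to the unimodular multiples of $\varphi_0$ tends to zero uniformly in $t$. Since $\Phi_t=U(t,0)\Phi_0$ and $U(t,0)$ is unitary, $\inf_{t\geq0}|\Theta(t)|\to1$.
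\end{proof}

\end{document}
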